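\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\smin}{\setminus}
\newcommand{\homeo}{\mathrm{Homeo}_0}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tOm}{\widetilde\Omega}

\title{\Large\textsc{Linearization of toral homeomorphisms\\
without recurrence assumptions}}
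\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every irrational pseudo-rotation of the two-torus with bounded mean
motion is semi-conjugate to the irrational rotation on its non-wandering set.
The obstruction to a semi-conjugacy on the whole torus is a single vector, which
can be read off at any non-wandering point. We also determine when a
homeomorphism which is homotopic to the identity and not eventually annular has
an irrational circle factor, with no assumption on its wandering set. In every
dimension greater than two, and for every totally irrational rotation vector, we
construct an ergodic volume-preserving pseudo-rotation with bounded mean motion
and no non-trivial topological rotation factor.
\end{abstract}

\section{Introduction}

By Poincar\'e's classification, a circle homeomorphism with irrational rotation
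number has the corresponding rotation as a factor. No recurrence is needed for
this, since wandering intervals are simply collapsed. The known analogues for
toral homeomorphisms homotopic to the identity assume some recurrence, a fibred
structure, or control on the wandering set. The purpose of this paper is to find
out what is true without such assumptions, and in which dimensions.

Let $\homeo(\T^d)$ be the set of homeomorphisms of $\T^d=\R^d/\Z^d$ homotopic to
the identity, and let $R_\rho(z)=z+\rho \bmod 1$. A vector $\rho\in\R^d$ is
\emph{totally irrational} if $1,\rho_1,\ldots,\rho_d$ are linearly independent
over $\Q$. We call $f\in\homeo(\T^d)$ a \emph{pseudo-rotation with bounded mean
motion} if there are a lift $F$, a vector $\rho$ and a constant $c$ with
\begin{equation}\label{e.bmm}
  \|F^n(z)-z-n\rho\|\ \le\ c \qquad \forall n\in\Z,\ z\in\R^d .
\end{equation}
It is an \emph{irrational} pseudo-rotation if $\rho$ is totally irrational.
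Condition (\ref{e.bmm}) is necessary for a semi-conjugacy to $R_\rho$ homotopic
to the identity. The main part of J\"ager's classification
\cite[Theorem C]{J1} is the following converse, in which \emph{conservative}
means that there is an invariant probability measure of full support.
\begin{quote}\em
  If an irrational pseudo-rotation of $\T^2$ with bounded mean motion is
  conservative, then it is semi-conjugate to $R_\rho$.
\end{quote}
J\"ager and Tal \cite{JT} proved a version for circle factors, with bounded mean
motion in only one direction. Kocsard \cite{K} replaced conservativity in both
results by the hypothesis of \emph{small wandering domains}: the components of
the wandering set have bounded lifts, and for each $\eps>0$ only finitely many
have diameter greater than $\eps$. Recently Corr\^ea and Kocsard \cite{CK}
removed this hypothesis for maps homotopic to a Dehn twist. In the homotopy class
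of the identity it cannot simply be dropped. There are irrational
pseudo-rotations with bounded mean motion which are not semi-conjugate to
$R_\rho$ \cite[Proposition 2.1]{J2}, and even some with no irrational circle
factor \cite[Section 3]{K}.

We show that the failure is always confined to the wandering set and to one
direction. Denote the non-wandering set of $f$ by $\Omega(f)$ and its preimage in
$\R^2$ by $\tOm$. For an open ball $B\ssq\R^2$ and a point $z\in\R^2$, let
\begin{equation}\label{e.returns}
\begin{split}
  \cR(B)&:=\{n\rho+m \mid n\in\Z,\ m\in\Z^2,\ (F^n(B)+m)\cap B\neq\emptyset\},\\
  \Lambda(z)&:=\bigcap_{\eps>0}\overline{\cR(B_\eps(z))} .
\end{split}
\end{equation}
Thus $\Lambda(z)$ records by how much an orbit can slip against the rotation
between two arbitrarily close visits to $z$. It is a local version of the set of
essential values of a topological cocycle \cite{A}. Given a linear form
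$\xi\neq0$ on $\R^2$, a \emph{$\xi$-coordinate} on $\R^2$ or on $\tOm$ is a
continuous real function $H$ on that set such that
\[
  H(F(z))=H(z)+\xi(\rho), \qquad H(z+m)=H(z)+\xi(m)\quad\forall m\in\Z^2 .
\]
As in \cite{J1}, a semi-conjugacy to $R_\rho$ is \emph{regular} if it has a lift
at bounded distance from the identity which semi-conjugates $F$ to the
translation by $\rho$.

\begin{thma}
Suppose $f\in\homeo(\T^2)$ is an irrational pseudo-rotation with bounded mean
motion. Then the following hold.
\begin{itemize}
\item[(i)] $f_{|\Omega(f)}$ is regularly semi-conjugate to $R_\rho$.
\item[(ii)] There is a vector $w\in\R^2$ such that, for every $z\in\tOm$, the
  convex hull of $\Lambda(z)$ is the segment $[-w,w]$.
\item[(iii)] A $\xi$-coordinate on $\R^2$ exists if and only if $\xi(w)=0$. In
  particular, one always exists for some $\xi$. Further, $f$ is semi-conjugate to
  $R_\rho$ if and only if $w=0$.
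\end{itemize}
\end{thma}

We call $w$, which is unique up to sign, the \emph{slip vector} of $f$. Part (i)
contains J\"ager's theorem, since $\Omega(f)=\T^2$ in the conservative case. One
cannot replace $\Omega(f)$ by the chain recurrent set, because the latter is
always the whole torus \cite{P}. Part (iii) leads to two criteria for a global
semi-conjugacy, the second of which includes small wandering domains.

\begin{corb}
Let $f$ be as in Theorem A. Suppose that $\Omega(f)$ has non-empty interior, or
that $\inf_{n\in\Z}\diam(F^n(W))=0$ for every connected component $W$ of
$\R^2\smin\tOm$. Then $f$ is semi-conjugate to $R_\rho$.
\end{corb}

The slip vector remains the only obstruction when the mean motion is assumed to
be bounded in just one direction. Here one has to exclude \emph{eventually
annular} maps, for which some iterate has a lift $G$ with
$\sup_{n,z}|\langle G^n(z)-z,u\rangle|<\infty$ for some $u\in\Z^2\smin\{0\}$.
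Among these there are even conservative counterexamples \cite[Section 4]{JT}.

\begin{thmc}
Suppose $f\in\homeo(\T^2)$ is not eventually annular, $v\in\Z^2$ is primitive,
$\alpha$ is irrational and a lift $F$ satisfies
\begin{equation}\label{e.onedir}
  \sup_{n\in\Z,\,z\in\R^2}|\langle F^n(z)-z,v\rangle-n\alpha|\ <\ \infty .
\end{equation}
Then $f_{|\Omega(f)}$ is semi-conjugate to the circle rotation $R_\alpha$, and
exactly one of the following holds.
\begin{itemize}
\item[(i)] $f$ is semi-conjugate to $R_\alpha$ by a map homotopic to
  $z\mapsto\langle z,v\rangle \bmod 1$.
\item[(ii)] $f$ is an irrational pseudo-rotation with bounded mean motion, and
  its slip vector satisfies $\langle w,v\rangle\neq0$.
\end{itemize}
\end{thmc}

An estimate of the form (\ref{e.onedir}) is necessary for an irrational circle
factor \cite[Lemma 3.1]{JT}. Hence Theorem C is the counterpart, in the homotopy
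class of the identity, of the characterisation in \cite{CK}.

Finally, we turn to higher dimensions. For minimal maps, (\ref{e.bmm}) yields a
semi-conjugacy in every dimension \cite[Proposition A]{J1}. The counterexamples
in \cite{J2} have wandering open sets and a circle factor, and it was left open
there whether these two features can be avoided. For $d\ge3$ they can be avoided
simultaneously, so the above results are special to dimension two.

\begin{thmd}
Let $d\ge3$ and let $\rho\in\R^d$ be totally irrational. Then there exists
$f\in\homeo(\T^d)$ which satisfies (\ref{e.bmm}), preserves Lebesgue measure, is
ergodic and has no non-constant continuous eigenfunction. In particular, $f$ is
not semi-conjugate to any rotation on $\T^k$, $k\ge1$.
\end{thmd}

These examples are homeomorphisms. We do not know whether smooth ones exist.

\section{Return vectors and barriers}

In this section and the next, $f$ is as in Theorem A. The group
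$\Gamma=\Z\times\Z^2$, which we write multiplicatively, acts on the plane by
$(n,m)z=F^n(z)+m$. The homomorphism $\tau:\Gamma\to\R^2$, $\tau(n,m)=n\rho+m$, is
injective and has dense image, and
\begin{equation}\label{e.tau}
  \|\gamma z-z-\tau(\gamma)\|\ \le\ c\qquad\forall\gamma\in\Gamma,\ z\in\R^2 .
\end{equation}
Applying this to the powers of $\gamma$, we see that the action is free. We call
$\gamma$ a \emph{return} of a ball $B$ if $\gamma B\cap B\neq\emptyset$, that is,
if $\tau(\gamma)\in\cR(B)$. The sets $\cR(B)$ and $\Lambda(z)$ are bounded and
symmetric and contain $0$.

\begin{lem}\label{l.returns}
\begin{itemize}
\item[(a)] If a ball $B$ meets $\tOm$, then $\cR(B)$ spans $\R^2$.
\item[(b)] There exists $z_0\in\tOm$ such that, for every ball $B\ni z_0$, the
  set $\cR(B)$ contains pairs of arbitrarily short linearly independent vectors.
\end{itemize}
\end{lem}

\begin{proof}
If $n\rho+m$ and $n'\rho+m'$ are parallel, then
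$\det(\rho,nm'-n'm)+\det(m,m')=0$. Total irrationality gives $nm'=n'm$ and
$\det(m,m')=0$, so $(n,m)$ and $(n',m')$ are proportional. Hence a line through
$0$ meets $\tau(\Gamma)$ in a cyclic group, and every bounded infinite subset of
$\tau(\Gamma)$ spans $\R^2$.

Every ball around $z\in\tOm$ has a non-trivial return. As the action is free, a
given $\gamma\neq1$ is not a return of sufficiently small balls around $z$. Thus
$\cR(B)$ is infinite for $B\ni z$, which proves (a).

For (b), fix $x\in\R^2$ and let $z_0$ project to an $\omega$-limit point of the
projection of $x$. Then $\gamma x\in B$ for infinitely many $\gamma$, and the
corresponding vectors $\tau(\gamma)$ are bounded by (\ref{e.tau}). Their
differences belong to $\cR(B)$, so $\cR(B)$ has infinitely many elements in every
neighbourhood of $0$.
\end{proof}

Let $\xi\neq0$ be a linear form. A \emph{$\xi$-barrier} is a properly embedded
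line $L\ssq\R^2$ which lies in a strip $\{|\xi|\le C\}$ and joins its two ends.
Its complement has two components, $L^-\supseteq\{\xi<-C\}$ and
$L^+\supseteq\{\xi>C\}$. By (\ref{e.tau}), $\gamma L$ is again a $\xi$-barrier,
with sides $\gamma L^\pm$. Disjoint $\xi$-barriers are nested:
\begin{equation}\label{e.nested}
  L'\ssq L^+\ \Rightarrow\ L^-\ssq (L')^-,\qquad
  L'\ssq L^-\ \Rightarrow\ (L')^-\ssq L^- .
\end{equation}
Indeed, in the first case the connected set $L\cup L^-$ avoids $L'$, and in the
second case $L\cup L^+$ does.

\begin{lem}\label{l.barriers}
\begin{itemize}
\item[(a)] If $L$ is a $\xi$-barrier, $\xi(\tau(\gamma))>0$ and
  $\gamma L\cap L=\emptyset$, then $L^-\ssq\gamma L^-$.
\item[(b)] Let $B$ be a ball and let $(\gamma_i)_{i\in\Z}$ satisfy
  $\gamma_iB\cap\gamma_{i+1}B\neq\emptyset$ for all $i$. Suppose that the vectors
  $\tau(\gamma_i)$ lie in a strip $\{|\xi|\le C\}$ and tend to its two ends as
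  $i\to\pm\infty$. Then $\bigcup_i\gamma_iB$ contains a $\xi$-barrier, which can
  be chosen to avoid any given countable set.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise (\ref{e.nested}) gives $\gamma^kL^-\ssq L^-$ for all $k\ge1$. This
is impossible, since $\xi(\gamma^kz)\to+\infty$ for every $z$.

(b) Choose points in the sets $\gamma_iB\cap\gamma_{i+1}B$ and join consecutive
ones by polygonal arcs in the open connected sets $\gamma_iB$. All this can be
done in the complement of the countable set. By (\ref{e.tau}) we obtain a locally
finite polygonal path joining the two ends of a strip. Erasing its loops yields
the barrier.
\end{proof}

The next lemma is the central observation. It says that a slip at one point
forces returns of balls around all other points, because it makes barriers cross
their own images.

\begin{lem}\label{l.key}
Let $A=\overline{\cR(B)}$ for a ball $B$, or $A=\Lambda(z)$ for a point $z$.
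Suppose $z'\in\R^2$, and $u\in\Lambda(z')$ and $v\in A$ are linearly independent.
Then
\[
  u+\R v\ \ssq\ A+\Z v .
\]
\end{lem}

\begin{proof}
First, assume that $A=\overline{\cR(B)}$ and $v=\tau(\gamma)$ for a return
$\gamma$ of $B$. Let $\xi$ be the linear form with $\xi(v)=0$ and $\xi(u)=1$. By
Lemma~\ref{l.barriers}(b), there is a $\xi$-barrier
$L\ssq\bigcup_{j\in\Z}\gamma^jB$ which avoids the orbit $\Gamma z'$.

Fix $y\in u+\R v$ and $\eps>0$. As $\xi(u-y)=0$ and $\tau(\Gamma)$ is dense, there
is $\sigma\in\Gamma$ with
\[
  \|\tau(\sigma)-(u-y)\|<\eps,\qquad 0<\xi(\tau(\sigma))<1/2 .
\]
The points $\sigma^kz'$ avoid $L$, and they lie in $L^\pm$ as $k\to\pm\infty$.
Hence there are $k\in\Z$ and a ball $N$ around $z'$ with $\sigma^kN\ssq L^-$ and
$\sigma^{k+1}N\ssq L^+$. Since $u\in\Lambda(z')$, we can choose $x\in N$ and
$\eta\in\Gamma$ with
\[
  \eta x\in N,\qquad \|\tau(\eta)-u\|<\eps,\qquad \xi(\tau(\eta))>1/2 .
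\]
Let $\theta=\eta\sigma^{-1}$ and $x'=\sigma^{k+1}x$. Then $\xi(\tau(\theta))>0$,
but $x'\in L^+$ and $\theta x'=\sigma^k\eta x\in L^-$. Thus
$L^-\not\ssq\theta L^-$, and Lemma~\ref{l.barriers}(a) shows that $\theta L$ meets
$L$. Consequently $\theta\gamma^j$ is a return of $B$ for some $j\in\Z$, so that
$\tau(\theta)\in A+\Z v$. As $\|\tau(\theta)-y\|<2\eps$ and $A+\Z v$ is closed, we
obtain $y\in A+\Z v$.

In general, choose $v_k\to v$ with $v_k\in\cR(B_k)$, where $B_k=B$ or
$B_k=B_{1/k}(z)$, respectively. Given $s\in\R$, the first part provides integers
$j_k$ with $u+(s+j_k)v_k\in\overline{\cR(B_k)}$ for large $k$. The $j_k$ are
bounded, and the statement follows by passing to a subsequence.
\end{proof}

\section{The two-dimensional case: Proof of Theorem A}

\noindent\emph{Existence of the slip vector.} We first show that each set
$\Lambda=\Lambda(z)$ lies on a line through $0$. Suppose instead that it spans the
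plane. Given $v\in\Lambda\smin\{0\}$, let $u\in\Lambda$ maximise $\det(v,\cdot)$.
The maximum is positive by symmetry, so $u+\R v$ is a supporting line of
$\conv(\Lambda)$ which avoids $0$. By Lemma~\ref{l.key}, this line contains
uncountably many points of $\Lambda$. There are two consequences. First,
$\conv(\Lambda)$ has an edge parallel to $v$ for every $v\in\Lambda\smin\{0\}$.
Secondly, $\Lambda$ contains uncountably many pairwise non-parallel vectors.
Since a compact convex subset of the plane has at most countably many edges, this
is a contradiction.

Next, we claim that
\begin{equation}\label{e.hull}
  \Lambda(z')\ \ssq\ \conv(\Lambda(z))\qquad\forall z'\in\R^2,\ z\in\tOm .
\end{equation}
Let $u\in\Lambda(z')\smin\{0\}$, let $B$ be a ball around $z$, and put
$A=\overline{\cR(B)}$. Choose $v\in A$ which maximises $|\det(u,\cdot)|$. By
Lemma~\ref{l.returns}(a), $u$ and $v$ are linearly independent. For each
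$s\in(0,1)$, Lemma~\ref{l.key} gives $j\in\Z$ with $u+(s+j)v\in A$. The choice of
$v$ forces $|s+j|\le1$, so $j\in\{0,-1\}$. Letting $s\to0$, we find that $A$
contains $u$ or $u-v$. Letting $s\to1$, we find that it contains $u+v$ or $u$. In
all cases $u\in\conv(A)$. As $B$ shrinks to $z$, the compact sets $A$ decrease to
$\Lambda(z)$, and (\ref{e.hull}) follows.

Thus $\conv(\Lambda(z))$ is the same symmetric segment $[-w,w]$ for all
$z\in\tOm$. This proves (ii). Note that the extreme points $\pm w$ belong to
$\Lambda(z)$ itself.
\medskip

\noindent\emph{Construction of the coordinates.} As in \cite[Section 4]{J1}, we
locate a point by its position relative to a family of separating sets. Fix a
linear form $\xi\neq0$ and write $a=\xi\circ\tau$. Let $B_k=B_{1/k}(z_0)$, with
$z_0$ from Lemma~\ref{l.returns}(b), and let $\delta_k=\sup\xi(\cR(B_k))$. By
(ii), $\delta_k$ decreases to $|\xi(w)|$. We define
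\[
  U_k(t):=\bigcup_{a(\gamma)<t}\gamma B_k,\qquad
  V_k(t):=\bigcup_{a(\gamma)>t}\gamma B_k
\]
and
\begin{align*}
  H_k^-(x)&:=\inf\{t\mid x\in L^-\text{ for some $\xi$-barrier }L\ssq U_k(t)\},\\
  H_k^+(x)&:=\sup\{t\mid x\in L^+\text{ for some $\xi$-barrier }L\ssq V_k(t)\}.
\end{align*}
Then $H_k^\pm(\gamma x)=H_k^\pm(x)+a(\gamma)$. The functions $H_k^-$ are upper
semi-continuous and increase with $k$, while the $H_k^+$ are lower
semi-continuous and decrease with $k$. By (\ref{e.tau}), there is a constant $C$
with $H_k^-\ge\xi-C$ and $H_k^+\le\xi+C$. We claim that
\begin{equation}\label{e.sandwich}
  H_k^-\ \le\ H_k^+\ \le\ H_k^-+\delta_k ,
\end{equation}
so that, in particular, both functions are finite.

Suppose $H_k^+(x)<s<t<H_k^-(x)$. Take two returns of $B_k$ whose images under
$\tau$ are linearly independent and very short. The lattice generated by these
images has a bi-infinite edge path which stays in the strip $\{s<\xi<t\}$ and
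joins its ends. Lemma~\ref{l.barriers}(b) then yields a $\xi$-barrier
$L\ssq V_k(s)\cap U_k(t)$ avoiding $x$. But $x\in L^+$ implies $H_k^+(x)\ge s$, and
$x\in L^-$ implies $H_k^-(x)\le t$. This proves the first inequality.

If the second one fails at $x$, there are $s,t$ with $t-s>\delta_k$ and
$\xi$-barriers $L\ssq U_k(s)$ and $L'\ssq V_k(t)$ with $x\in L^-\cap(L')^+$. By
the definition of $\delta_k$, the sets $U_k(s)$ and $V_k(t)$ are disjoint. Let
$\eta$ be a return of $B_k$ with $a(\eta)>0$. If $a(\gamma)>t$, then
$\bigcup_{j\ge0}\eta^j\gamma B_k$ is a connected subset of $V_k(t)$ on which $\xi$
is unbounded from above, so it lies in $L^+$. Hence $L'\ssq L^+$, and
(\ref{e.nested}) gives $x\in(L')^-$, a contradiction. This proves
(\ref{e.sandwich}).

Now let $x\in\R^2$ and $u\in\Lambda(x)$. Choose $x_n\to x$ and $\gamma_n\in\Gamma$
with $\gamma_nx_n\to x$ and $\tau(\gamma_n)\to u$. By (\ref{e.sandwich}),
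\[
  H_k^+(x_n)+a(\gamma_n)\ =\ H_k^+(\gamma_nx_n)\ \le\ H_k^-(\gamma_nx_n)+\delta_k .
\]
Using semi-continuity on both sides, we obtain
\begin{equation}\label{e.gap}
  0\ \le\ H_k^+(x)-H_k^-(x)\ \le\ \delta_k-\xi(u) .
\end{equation}
For $x\in\tOm$ we may take $u=\pm w$, so that the right side equals
$\delta_k-|\xi(w)|$ and tends to $0$. Hence the monotone sequences $H_k^-$ and
$H_k^+$ converge uniformly on $\tOm$ to a common limit $H_\xi$. This limit is both
upper and lower semi-continuous on $\tOm$, and is therefore a $\xi$-coordinate on
$\tOm$. If $\xi(w)=0$, then $\delta_k\to0$, and (\ref{e.sandwich}) gives the same
conclusion on all of $\R^2$.
\medskip

\noindent\emph{The semi-conjugacy.} Let $\pi_1,\pi_2$ be the coordinate
projections. The map $H=(H_{\pi_1},H_{\pi_2}):\tOm\to\R^2$ is continuous and
satisfies $H(\gamma x)=H(x)+\tau(\gamma)$. It projects to a map
$h:\Omega(f)\to\T^2$ with $h\circ f=R_\rho\circ h$, which is onto because $R_\rho$
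is minimal. This proves (i). If $w=0$, then $H$ is defined on the plane and $f$ is
semi-conjugate to $R_\rho$.

Conversely, suppose $H_\xi$ is a $\xi$-coordinate on $\R^2$. Choose $z\in\tOm$,
$x_n\to z$ and $\gamma_n$ with $\gamma_nx_n\to z$ and $\tau(\gamma_n)\to w$. Then
\begin{equation}\label{e.necessary}
  \xi(w)\ =\ \lim_{n\to\infty}\big(H_\xi(\gamma_nx_n)-H_\xi(x_n)\big)\ =\ 0 .
\end{equation}
Finally, any semi-conjugacy from $f$ to $R_\rho$ has a lift $H$ which differs from
an integer matrix $A$ by a periodic map, and $H\circ F=H+\rho+m$ for some
$m\in\Z^2$. Iterating gives $A\rho=\rho+m$, so $A=\Id$ and $m=0$ by total
irrationality. The components of $H$ are then a $\pi_1$- and a $\pi_2$-coordinate,
and $w=0$. This proves (iii). \qed

\begin{proof}[Proof of Corollary B]
If $z$ is an interior point of $\tOm$, then (\ref{e.necessary}) applies to the
coordinates on $\tOm$. These exist for every $\xi$, so $w=0$.

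For the second criterion, note that $H:\tOm\to\R^2$ is uniformly continuous, since
$H-\Id$ is periodic. If $W$ is a component of $\R^2\smin\tOm$, then
$H(\partial F^n(W))=H(\partial W)+n\rho$. The assumption therefore implies that
$H$ is constant on $\partial W$. We extend $H$ to $W$ by this constant, which
preserves the relation $H(\gamma x)=H(x)+\tau(\gamma)$. If $x\in W$ and
$z\in\tOm$, then the segment from $x$ to $z$ contains a point $x'\in\partial W$,
and we have $H(x')=H(x)$ and $\|x'-z\|\le\|x-z\|$. Hence the extension is
continuous.
\end{proof}

\section{The case of one direction: Proof of Theorem C}

Theorem C reduces to Theorem A by means of the following dichotomy.

\begin{prop}\label{p.dichotomy}
Suppose $f\in\homeo(\T^2)$ satisfies (\ref{e.onedir}), with $v$ primitive and
$\alpha$ irrational. Then $f$ is semi-conjugate to $R_\alpha$ by a map homotopic
to $z\mapsto\langle z,v\rangle \bmod 1$, or $f$ is a pseudo-rotation with bounded
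mean motion.
\end{prop}

The proof starts from a version of the ordered family of circloids in \cite{J1}.
The idea of counting integer translates inside long continua, when two members of
this family touch, is due to Passeggi and Sambarino \cite{PS}, who treat
non-degenerate rotation segments. It is also used in \cite{CK}. Both papers rely
on a shear which grows linearly in time, whereas we have to exclude growth at any
rate.

\begin{proof}
After a linear change of coordinates we have $v=e_2$, where $e_1,e_2$ is the
standard basis. Let $\Gamma$ act as before and put $a(n,m)=n\alpha+m_2$. Then
$a(\Gamma)$ is dense in $\R$, and $|\pi_2(\gamma z-z)-a(\gamma)|\le c$ for some
constant $c$. The open set
\[
  U_t\ :=\ \bigcup_{\gamma\in\Gamma}\gamma\big(\{\pi_2<t-a(\gamma)\}\big)
\]
lies in $\{\pi_2<t+c\}$. It is connected, since each term contains
$\{\pi_2<t-c\}$. Let $V_t$ be the component of $\R^2\smin\overline{U_t}$ which
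contains $\{\pi_2>t+c\}$, and let $C_t=\partial V_t\ssq\overline{U_t}$. The sets
$U_t$ increase with $t$, the sets $V_t$ decrease, and $\gamma\in\Gamma$ shifts the
index of all three families by $a(\gamma)$.

The closed connected sets $\overline{V_t}$ and $\R^2\smin V_t$ cover the plane. As
the plane is unicoherent, their intersection $C_t$ is connected. It is also closed
and invariant under translation by $e_1$. By the boundary bumping theorem, each of
its points therefore lies in subcontinua of $C_t$ of arbitrarily large
\emph{width}, by which we mean the length of the projection under $\pi_1$.

The function $H(z)=\sup\{t\mid z\in V_t\}$ is lower semi-continuous and satisfies
$H(\gamma z)=H(z)+a(\gamma)$. If it is continuous, it projects to the required
semi-conjugacy. Otherwise there are a point $z$ and numbers $r<s$ with
$z\in\overline{V_s}\smin V_r$. Then
\begin{equation}\label{e.pinch}
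  z\in\overline{U_r}\cap\overline{V_s}\qquad\text{and}\qquad
  z\in C_t\quad\forall t\in[r,s] .
\end{equation}
Fix $\eta<(s-r)/4$ such that $1/\eta$ is a positive integer, and let
$J=(r+2\eta,s-2\eta)$.
\medskip

\noindent\emph{Rays of bounded width.} For every $t$, the set
$U_{t+\eta}\cap V_t$ is non-empty. Otherwise $V_t\ssq V_{t+\eta}\ssq\gamma V_t$ for
any $\gamma$ with $0<a(\gamma)<\eta$. This would give $V_t\ssq V_{t+ka(\gamma)}$
for all $k\ge1$, which is absurd.

By a downward (upward) \emph{ray} we mean a path which ends in a vertical
half-line pointing down (up). For $t\in\eta\Z$, let $\beta_t$ be the union of a
downward ray in $U_{t+\eta}$ and an upward ray in $V_t$ with a common starting
point. We may take $\beta_{t+1}=\beta_t+e_2$, so that all the $\beta_t$ have width
at most some $T_0$.

We claim that for $t\in\eta\Z$, every $x\in U_t$ is the starting point of a
downward ray in $U_{t+\eta}$ on which $|\pi_1-\pi_1(x)|\le T_0+1$. Take any
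downward ray from $x$ in $U_t$. Among the translates $\beta_t+je_1$, $j\in\Z$,
consider the nearest ones which lie entirely to the left and entirely to the right
of $x$. If the ray meets neither, we are done. Otherwise, since
$U_t\cap V_t=\emptyset$, its first point of contact lies on the downward ray of one
of them, and from there on we follow that ray. This proves the claim. In the same
way, every $x\in V_{t+\eta}$ is the starting point of an upward ray in $V_t$ which
satisfies the same bound.
\medskip

\noindent\emph{Long continua.} Let $\gamma\in\Gamma$ and $\eps\in(0,1)$, and put
$T=T_0+3$. By (\ref{e.pinch}), $B_\eps(\gamma z)$ meets both $U_{r+a(\gamma)}$ and
$V_{s+a(\gamma)}$. Hence it contains the starting points of a downward ray in
$U_{r+a(\gamma)+2\eta}$ and of an upward ray in $V_{s+a(\gamma)-2\eta}$, both lying
in the strip $\{|\pi_1-\pi_1(\gamma z)|<T\}$. Join them by a segment in
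$B_\eps(\gamma z)$. The resulting path separates the two sides of the strip, and
for $t\in J+a(\gamma)$ it meets $C_t$ only inside $B_\eps(\gamma z)$. As $\eps$ is
arbitrary, every subcontinuum of $C_t$ which crosses the strip contains $\gamma z$.
The same applies to the points $\gamma z+je_1$, and we obtain:
\begin{itemize}
\item[$(*)$] If $t\in J+a(\gamma)$ and a continuum $K\ssq C_t$ has width greater
  than $2T+k+1$, then $K$ contains $\gamma z+je_1$ for $k+1$ consecutive integers
  $j$.
\end{itemize}

Call a continuum $K$ \emph{tame} if $\sup_{n\in\Z}\diam(F^n(K))<\infty$. Every
continuum $K\ssq C_t$, $t\in\R$, is tame. Indeed, $F^n(K)\ssq C_{t+n\alpha}$ has
height at most $2c$, and $t+n\alpha\in J+a(\gamma)$ for some $\gamma$. If the width
of $F^n(K)$ exceeds $2T+k+1$, then by $(*)$ it contains two points which differ by
$ke_1$. The same is then true of $K$, so $k\le\diam(K)$.

Tameness is preserved by the action of $\Gamma$ and by connected finite unions.
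Hence the elements $\gamma$ for which $z$ and $\gamma z$ lie in a common tame
continuum form a subgroup $\Gamma'$. If $|a(\gamma)|$ is less than the length of
$J$, choose $t\in J\cap(J+a(\gamma))$ and a wide subcontinuum of $C_t$ through $z$.
By $(*)$ it contains $\gamma z+je_1$ and $\gamma z+(j+1)e_1$ for some $j$. Thus
$\Gamma'$ contains the translation by $e_1$, and also $\gamma$. Since $a(\Gamma)$
is dense, such elements $\gamma$ generate $\Gamma$. In particular, there is a tame
continuum $K$ containing $z$ and $z+e_2$.
\medskip

\noindent\emph{Bounded mean motion.} Let $D=\sup_n\diam(F^n(K))$, $Y=K+\Z e_2$ and
$b_n(x)=\pi_1(F^n(x)-x)$. The closed connected set $F^n(Y)=F^n(K)+\Z e_2$ lies in
the strip $\{|\pi_1-\pi_1(F^n(z))|\le D\}$ and separates its two sides. Given
$x\in\R^2$, let $k$ be the least integer greater than $\pi_1(x-z)+D$. The
horizontal half-line to the left of $x$ avoids $Y+ke_1$, so its image avoids
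$F^n(Y)+ke_1$. This yields $\pi_1(F^n(x))\le\pi_1(F^n(z))+k+D$. Together with the
symmetric estimate, we get
\[
  |b_n(x)-b_n(z)|\ \le\ 2D+1\qquad\forall n\in\Z,\ x\in\R^2 .
\]
In particular $|b_{n+l}(z)-b_n(z)-b_l(z)|\le2D+1$ for all $n,l\in\Z$. As for any
almost additive sequence, there is $\rho_1\in\R$ with $|b_n(z)-n\rho_1|\le2D+1$ for
all $n$. Hence (\ref{e.bmm}) holds with $\rho=(\rho_1,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\xi=\langle\cdot,v\rangle$. If (i) holds, then the semi-conjugacy remains onto
when restricted to $\Omega(f)$, by minimality of $R_\alpha$. If (i) fails, then
(\ref{e.bmm}) holds by Proposition~\ref{p.dichotomy}, with $\xi(\rho)=\alpha$. A
relation $\langle\rho,u\rangle\in\Q$ with $u\in\Z^2\smin\{0\}$ would make $f$
eventually annular, so $\rho$ is totally irrational. Theorem A(i) now provides the
semi-conjugacy on $\Omega(f)$. Finally, for an irrational pseudo-rotation with
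bounded mean motion, the lifts of semi-conjugacies as in (i) are exactly the
$\xi$-coordinates on $\R^2$. By Theorem A(iii), they exist if and only if
$\langle w,v\rangle=0$.
\end{proof}

\section{The higher-dimensional case: Proof of Theorem D}

Let $N=d-1\ge2$ and $\beta=(\rho_1,\ldots,\rho_N)/\rho_d$. This vector is totally
irrational, and we write $R=R_\beta$. The map $f$ will be the time-$\rho_d$ map of
a special flow over the following non-minimal conservative extension of $R$.

\begin{prop}\label{p.base}
There exist a homeomorphism $g$ of $\T^N$ isotopic to the identity, a $g$-invariant
Cantor set $M$, a continuous map $p:\T^N\to\T^N$ homotopic to the identity and a
measurable map $\iota:\T^N\to\T^N$ such that
\begin{itemize}
\item[(a)] $p\circ g=R\circ p$;
\item[(b)] $p\circ\iota=\Id$ and $g\circ\iota=\iota\circ R$ Lebesgue-almost
  everywhere;
\item[(c)] $\mu=\iota_*\Leb$ has full support.
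\end{itemize}
\end{prop}

We use conjugacies supported on towers with small ends, as in the Denjoy--Rees
technique \cite{R,BCL}. Liu \cite{L} has recently obtained conservative non-minimal
pseudo-rotations of $\T^2$ in a related way, by conjugating a Denjoy model relative
to a Cantor set. Since we need a semi-conjugacy to the full rotation $R$, we give
a complete construction.

\begin{proof}
Let $g_0$ be a product of Denjoy homeomorphisms with rotation numbers
$\beta_1,\ldots,\beta_N$. Let $M$ be the product of their minimal Cantor sets and
$p_0$ the product of their monotone semi-conjugacies. The fibres of $p_0$ are
single points over a dense $R$-invariant set. A \emph{box} is a product $Q$ of
non-degenerate closed arcs. Its preimage $\hat Q=p_0^{-1}(Q)$ is again a box. As
$N\ge2$, the open set $\inte(\hat Q)\smin M$ is connected, and its compactly
supported homeomorphisms act transitively on $k$-tuples of distinct points for
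every $k$.

A \emph{column} is a sequence of pairwise disjoint boxes $Q_j=R^j(Q_0)$,
$0\le j\le h$, with $h\ge2$. We call $Q_1,\ldots,Q_{h-1}$ its \emph{inner} boxes.
Each box $Q_j$ carries a \emph{marker} $g_0^j(s)$, where
$s\in\inte(\hat Q_0)\smin M$ is a point chosen for the column. A \emph{tower} is a
finite family of pairwise disjoint columns.

Let $(W_n)_{n\ge1}$ be a basis of open balls in $\T^N$. We construct towers $\cT_n$
and homeomorphisms $\Phi_n$ which fix $M$ pointwise, starting with the empty tower
and $\Phi_0=\Id$. We denote the union of the inner boxes of $\cT_n$ by $A_n$, and
put
\[
  g_n=\Phi_n^{-1}\circ g_0\circ\Phi_n,\qquad p_n=p_0\circ\Phi_n,\qquad
  \iota_n(x)=\Phi_n^{-1}(s_n(x)),
\]
where $s_n(x)$ is the marker of the box of $\cT_n$ containing $x$, if there is one.
Step $n$ uses a number $\eps_n\in(0,4^{-n})$, which may be chosen arbitrarily small
once the preceding steps are complete.
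\medskip

\noindent\emph{The tower $\cT_n$.} There is a point $x$ such that $x$ and $R(x)$
lie outside $A_{n-1}$ and have one-point fibres under $p_0$. For $n\ge2$, it can be
taken in the last box of any column of $\cT_{n-1}$. Hence there is an open set
$O\ni x$ such that $O$ and $R(O)$ avoid $A_{n-1}$, and their preimages under
$p_{n-1}$ have diameter less than $\eps_n$. Pick $z_n\in\Phi_{n-1}(W_n)\smin M$. We
choose $\cT_n$ with the following properties.
\begin{itemize}
\item[(T1)] All boxes have diameter less than $\eps_n$, and every column satisfies
  $Q_0\cup Q_{h-1}\ssq O$.
\item[(T2)] One column has $z_n$ as the marker of an inner box $Q_n^*$. We call all
  other columns \emph{ordinary}.
\item[(T3)] Each box of an ordinary column either avoids $A_{n-1}$ or lies in its
  interior. The union $A_n'$ of the inner boxes of ordinary columns has measure
  greater than $1-\eps_n$.
\end{itemize}
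To see that this is possible, use minimality to find an $R$-orbit segment $\Sigma$
whose first and penultimate points lie in $O$, and which contains $p_0(z_n)$ in a
position other than the first and the last. Also, choose $T\ge2$ and a small open
ball $E$ with $E\cup R^{-T}(E)\ssq O$, such that $T\cdot\Leb(E)<\eps_n/2$ and all
return times to $E$ exceed $T$. Let $E_l\ssq E$ be the set of points with first
return time $l$. The finitely many non-empty sets $R^j(E_l)$, $0\le j<l$, partition
$\T^N$ and have boundaries of measure zero. Those with $1\le j\le l-T$ have total
measure $1-T\cdot\Leb(E)$. Now fill $E_l$, up to a set of very small measure, with
finitely many small disjoint boxes $Q$ such that the $R^j(Q)$, $0\le j<l$, avoid
the closed null set $\Sigma\cup\partial A_{n-1}$. These boxes are the bases of the
ordinary columns, with $h=l-T+1$. A sufficiently thin column around $\Sigma$
completes the tower.
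\medskip

\noindent\emph{The conjugacy $\Phi_n$.} Consider a column $Q_0,\ldots,Q_h$ of
$\cT_{n-1}$. Let $S\ssq\inte(\hat Q_1)\smin M$ be the finite set of markers of
ordinary columns of $\cT_n$ which lie in $\hat Q_1$. These columns begin and end
outside $A_{n-1}$, so their markers in $\hat Q_j$ form the set $g_0^{j-1}(S)$ for
$1\le j\le h-1$. Choose a homeomorphism $\psi$ with compact support in
$\inte(\hat Q_1)\smin M$ which moves $S$ into a very small neighbourhood of the
marker of $Q_1$. If $z_n\in\hat Q_j$ for an inner box $Q_j$, we also require that
$\psi$ fixes $g_0^{1-j}(z_n)$, which does not belong to $S$. Let
\[
  \Psi_n\ =\ g_0^{j-1}\circ\psi\circ g_0^{1-j}\quad\text{on }\hat Q_j,\quad
  1\le j\le h-1 .
\]
We do this for all columns of $\cT_{n-1}$, let $\Psi_n=\Id$ elsewhere, and define
$\Phi_n=\Psi_n^{-1}\circ\Phi_{n-1}$. If the neighbourhoods are small enough, then
\begin{equation}\label{e.iota}
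  d(\iota_n,\iota_{n-1})<\eps_n\ \text{ on }A_n'\cap A_{n-1},\qquad
  \iota_n\equiv\Phi_{n-1}^{-1}(z_n)\in W_n\ \text{ on }Q_n^* .
\end{equation}
We choose the later constants so small that $\sum_{j>n}\eps_j$ is less than both
$\Leb(Q_n^*)$ and the distance from $\Phi_{n-1}^{-1}(z_n)$ to $\T^N\smin W_n$.
\medskip

\noindent\emph{Convergence.} The maps $\Psi_{n+1}\circ g_0\circ\Psi_{n+1}^{-1}$ and
$g_0$ agree outside the sets $\hat Q_0$ and $\hat Q_{h-1}$ belonging to the columns
of $\cT_n$. Both send these sets onto $\hat Q_1$ and $\hat Q_h$, respectively. By
(T1), $\Psi_n$ is the identity on all four sets, and their preimages under $\Phi_n$
have diameter less than $\eps_n$. Further, $\Psi_{n+1}$ preserves $\hat Q$ for each
box $Q$ of $\cT_n$. In the uniform distance we therefore have
\[
  d(g_{n+1}^{\pm1},g_n^{\pm1})\le\eps_n,\qquad d(p_{n+1},p_n)\le\eps_n .
\]
Hence the $g_n$ converge to a homeomorphism $g$ which equals $g_0$ on $M$, and the
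$p_n$ converge to a map $p$ which is homotopic to $p_0$ and satisfies (a). Each
$g_n$ is isotopic to the identity. So is $g$, because the homeomorphism group of a
compact manifold is locally contractible \cite{EK}.

By (T3), (\ref{e.iota}) and the Borel--Cantelli lemma, the $\iota_n$ converge almost
everywhere to a map $\iota$. On $A_n$ we have $g_n\circ\iota_n=\iota_n\circ R$ and
$d(p_n\circ\iota_n,\Id)<\eps_n$, which gives (b). Finally,
$Q_n^*\cap\bigcap_{j>n}A_j'$ has positive measure and is mapped into $W_n$ by
$\iota$. This proves (c).
\end{proof}

Note that $p$ is a measure-theoretic isomorphism from $(g,\mu)$ to $(R,\Leb)$. Thus
$\mu$ is ergodic, and $g$ has a dense orbit. On non-minimal systems a bounded
coboundary need not be a continuous one (compare \cite{Q}), and we need the
following instance of this.

\begin{lem}\label{l.cocycle}
There is a measurable function $b:\T^N\to[0,1/2]$ such that $b\circ g-b$ is
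continuous on $\T^N$, while the restriction of $b$ to $\T^N\smin M$ is continuous
but not uniformly continuous.
\end{lem}

\begin{proof}
The set $M$ is invariant and nowhere dense, and $g$ has no periodic points. By
taking centres closer and closer to $M$, we can therefore choose closed balls $D_n$
of radius less than $1/n$ such that the sets $g^j(D_n)$, with $n\ge1$ and
$|j|\le n$, are pairwise disjoint, avoid $M$ and lie within distance $1/n$ of $M$.
Let $\theta_n:\T^N\to[0,1/2]$ be continuous, supported in $D_n$ and equal to $1/2$
at its centre. Put
\[
  b_n=\sum_{|j|<n}\Big(1-\frac{|j|}{n}\Big)\,\theta_n\circ g^{-j},\qquad
  b=\sum_{n\ge1}b_n .
\]
The functions $b_n\circ g-b_n$ have disjoint supports and are bounded by $1/(2n)$,
so their sum is continuous. The sum defining $b$ is locally finite outside $M$, and
$b$ takes both values $0$ and $1/2$ on each $D_n$.
\end{proof}

\begin{proof}[Proof of Theorem D]
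Let $P$ be a lift of $p$, and let $G$ be the lift of $g$ with $P\circ G=P+\beta$.
Choose an isotopy $(G_t)_{t\in[0,1]}$ from $\Id$ to $G$ which commutes with integer
translations. We regard $b$ and the continuous function
$\varphi=1+b\circ g-b\ge1/2$ as periodic functions on $\R^N$. Let $\Z^d$ act on
$\R^N\times\R$ by the integer translations of the first factor and by the
homeomorphism
\[
  S:\ (G(x),s)\ \mapsto\ (x,s+\varphi(x)) .
\]
The map $(x,t\varphi(x))\mapsto(G_t(x),t)$, $t\in[0,1]$, extends to a homeomorphism
onto $\R^d$ which conjugates this action to the standard one, with $S$
corresponding to $e_d$. We use it to identify the quotient with $\T^d$. The map
$F(x,s)=(x,s+\rho_d)$ commutes with the action, so it is the lift of some
$f\in\homeo(\T^d)$. Now let
\[
  \Pi(x,s)\ :=\ (P(x),0)+(s+b(x))\cdot(\beta,1) .
\]
A direct computation gives
\[
  \Pi(x+m,s)=\Pi(x,s)+(m,0),\qquad \Pi\circ S=\Pi+e_d,\qquad \Pi\circ F=\Pi+\rho .
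\]
In the standard coordinates, $\Pi-\Id$ is thus periodic and locally bounded, hence
bounded. The last equation then implies (\ref{e.bmm}).

The product of the lift of $\mu$ with Lebesgue measure on $\R$ projects to an
$f$-invariant probability measure $\nu$ of full support. Up to null sets, $\Pi$ is
a bijection which takes this product to Lebesgue measure, since it is composed of
$P\times\Id$ and two shears. Hence $(f,\nu)$ is isomorphic to $(R_\rho,\Leb)$, and
$\nu$ is ergodic and non-atomic.

Suppose $\chi$ is a continuous eigenfunction of $f$. Its modulus is constant, so we
may write $\chi=e^{2\pi iH}$, where $H$ is continuous on $\R^d$ and
$H-\langle m,\cdot\rangle$ is periodic for some $m\in\Z^d$. The function
$u=H-\langle m,\Pi\rangle$ is periodic and bounded, and $u\circ F-u$ is constant.
This constant must be zero, so $u$ is constant $\nu$-almost everywhere. On the open
dense set of points $(x,s)$ for which $x$ does not project to $M$, the function $u$
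is continuous and hence constant. Setting $s=0$, we see that
$\langle m,(\beta,1)\rangle\cdot b$ agrees on $\T^N\smin M$ with a continuous
function on $\T^N$. By Lemma~\ref{l.cocycle} this forces
$\langle m,(\beta,1)\rangle=0$, that is, $m=0$. Thus $H=u$ is constant, and so is
$\chi$.

Finally, by the Oxtoby--Ulam theorem \cite{OU}, a non-atomic probability measure of
full support on $\T^d$ is mapped to Lebesgue measure by some homeomorphism. After
composition with a linear automorphism, this homeomorphism is homotopic to the
identity. Conjugating $f$ by it preserves (\ref{e.bmm}), up to the value of $c$,
and yields the required example.
\end{proof}

\end{document}
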